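\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools,enumitem}

\newcommand{\br}{\mathbb R}
\newcommand{\dalg}{\mathfrak d}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\vg}{\mathfrak v}
\newcommand{\z}{\mathfrak z}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Span}{Span}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{GeoL}{Geodesic Lemma}
\newtheorem*{Chev}{Chevalley's Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Geodesic orbit nilmanifolds: short proofs]{Short proofs of the structure theorems for geodesic orbit nilmanifolds of signature $\boldsymbol{(n-3,3)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

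\begin{abstract}
Chen, Zhang and Zhu proved a dichotomy for $G$-geodesic orbit nilmanifolds of metric index three, where $G=N\rtimes H$. If the derived algebra of $\n=\operatorname{Lie}(N)$ is nondegenerate, then $\n$ is abelian, $2$-step or $4$-step nilpotent. If it is degenerate, then $\n$ is a double extension of a geodesic orbit algebra of smaller index. We give short proofs of both statements. The first rests on one quartic identity, which also yields the invariant null plane and the bound $\dim\n\ge8$ in the $4$-step case. For the second we exhibit the required isotropic subspace directly. That argument has no cases and never uses the index, so the double extension theorem holds in every signature.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a transitive group of isometries of a connected pseudo-Riemannian manifold. One says that the manifold is \emph{$G$-geodesic orbit}, or \emph{$G$-GO}, when each of its geodesics can be parametrized as an orbit of a one-parameter subgroup of $G$. The Riemannian theory is the subject of the book \cite{BN}.

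We work in the setting of \cite{NW,CNWZ,CZZ}. The manifold is a connected nilpotent Lie group $N$ with a left-invariant metric $ds^2$, and $G=N\rtimes H$ for a group $H$ of isometric automorphisms of $N$. Thus $\n=\operatorname{Lie}(N)$ carries a nondegenerate inner product $\ip{\cdot}{\cdot}$, and $\h=\operatorname{Lie}(H)$ acts on $\n$ by skew-adjoint derivations $T\mapsto AT$. We put
\[
 \dalg=[\n,\n],\qquad \vg=\dalg^\perp,
\]
and write $\ind$ for the index, the number of negative squares. In this setting the criterion of Du\v sek and Kowalski \cite{DK} reads as follows.

\begin{GeoL}
The nilmanifold $(N,ds^2)$ is $G$-GO exactly when each $T\in\n$ admits $A\in\h$ and $k\in\br$ with
\begin{equation}\label{eq:GO}
 \ip{AT'+[T,T']}{T}=k\ip{T}{T'}\qquad\text{for all }T'\in\n .
\end{equation}
\end{GeoL}

The choice $T'=T$ forces $k=0$ unless $T$ is null. We call $\n$ a \emph{GO algebra} when \eqref{eq:GO} holds.

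Gordon \cite[Theorem~2.2]{Gor} showed that Riemannian GO algebras are at most two-step nilpotent. For nondegenerate $\dalg$ this was extended to index one by Nikolayevsky and Wolf \cite{NW}, who sharpened \cite[Theorem~7]{CWZ}, and to index two by Chen, Nikolayevsky, Wolf and Zhang \cite{CNWZ}. The papers \cite{NW,CNWZ} also treat degenerate $\dalg$ in those indices, by means of double extensions in the spirit of \cite{MR}. Index three is due to Chen, Zhang and Zhu \cite{CZZ}, who prove two main theorems. If $\dalg$ is nondegenerate, the step is $1$, $2$ or $4$ \cite[Theorem~1]{CZZ}. If $\dalg$ is degenerate, there is a nonzero $\h$-invariant subspace $F\subset\dalg\cap\vg$ with $[F,F^\perp]=0$, and $\n$ is a double extension of the GO algebra $F^\perp/F$ \cite[Theorem~7]{CZZ}. We reprove both, as Theorems~\ref{th:nondeg} and~\ref{th:deg}.

In the nondegenerate case, we show that for each $Y\in\vg$ the operator $\ad Y|_\dalg$ is skew-adjoint for a second, explicit symmetric form $\beta_Y$ (Lemma~\ref{l:beta}). The idea of using an auxiliary form attached to a timelike vector comes from \cite[Proposition~3]{CZZ}. There the form is built from tensor powers of $\vg$, and a scaling argument is needed to apply it. Our form needs neither, and the same identity gives the finer results \cite[Theorems~2 and~3]{CZZ} on the four-step case. For Lorentzian $\dalg$, a dimension count replaces the Iwasawa normal form used in \cite{CWZ,NW,CNWZ,CZZ}.

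The larger saving is in the degenerate case. The proof in \cite{CZZ} runs a descent on invariant subspaces and treats four types of signature of $\dalg$ separately. One type is referred to the arguments of \cite{CNWZ}, and the hardest is divided further by the rank of a certain representation. We show instead that \emph{any} minimal invariant subspace of the last nonzero intersection of $\dalg\cap\vg$ with the lower central series can serve as $F$. No restriction on the signature is needed. As far as we know, the result is new in index greater than three.

Apart from the Geodesic Lemma and elementary linear and Lie algebra, the only result we quote in the proofs is Chevalley's theorem on tensor products of completely reducible modules. Section~\ref{s:nondeg} determines the nilpotency step for nondegenerate $\dalg$, and Section~\ref{s:four} describes the four-step case. Section~\ref{s:deg} proves the double extension theorem; from the earlier sections its proof needs only Lemma~\ref{l:inv}.

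\section{The nilpotency step when the derived algebra is nondegenerate}\label{s:nondeg}

From now on $\n$ is a GO algebra, with centre $\z$ and lower central series $C^1=\n$, $C^{i+1}=[\n,C^i]$. \emph{Invariant} means $\h$-invariant, and a \emph{minimal} subspace is an irreducible $\h$-submodule. Sums, intersections, brackets and orthogonal complements of invariant subspaces are invariant. Since $\n$ is nilpotent, any subspace $V$ with $V+\dalg=\n$ generates $\n$. The goal of this section is the following theorem.

\begin{theorem}\label{th:nondeg}
Let $(N,ds^2)$ be a connected $G$-GO nilmanifold of index three, with $G=N\rtimes H$, and suppose that $\dalg$ is nondegenerate. Then $N$ is abelian, two-step or four-step nilpotent. In the last case $\ind\dalg=1$, $\ind\vg=2$ and $[\dalg,\dalg]=0$.
\end{theorem}

Our first lemma makes no assumption on $\dalg$. Part (a) is a standard use of the Geodesic Lemma, going back to \cite{Gor}. A polarization like the one in part (b) occurs in the proof of \cite[Theorem~4]{CZZ}.

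\begin{lemma}\label{l:inv}
Let $U\subset\n$ be an invariant subspace.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\ip{[T,u]}{T'}=-\ip{[T',u]}{T}$ for all $u\in U$ and $T,T'\in U^\perp$.
\item If $U$ lies in an invariant ideal $I$, then $[I^\perp,U]\subset U$. If moreover $U$ is minimal, then $[I^\perp,U]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply \eqref{eq:GO} to $T\in U^\perp$ with test vector $u$. Both $u$ and $Au$ are orthogonal to $T$, so $\ip{[T,u]}{T}=0$. Now polarize.

(b) Let $T\in I^\perp\subset U^\perp$ and $T'\in U^\perp$. The right-hand side in (a) vanishes because $[T',u]\in I$. Hence $[T,u]\in U^{\perp\perp}=U$. If $U\ne0$, the invariant subspace $[I^\perp,U]$ is not all of $U$, for otherwise $U$ would lie in every $C^i$. So it is zero when $U$ is minimal.
\end{proof}

Until the end of Section~\ref{s:four} we assume that $\dalg$ is nondegenerate. Then $\n=\dalg\oplus\vg$, and $\vg$ generates $\n$. Put $\phi(T)=\ad T|_\dalg$. Lemma~\ref{l:inv}(a) with $U=\vg$ says that $\phi(\vg)\subset\so(\dalg)$. As $\phi$ is a homomorphism,
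\begin{equation}\label{eq:skew}
 \phi(\n)\subset\so(\dalg).
\end{equation}
For $X\in\dalg$ define $j_X\in\so(\vg)$ by $\ip{j_XY}{Y'}=\ip{[Y,Y']}{X}$.

Let $X\in\dalg$ and $Y\in\vg$ with $T=X+Y$ non-null, and take $A$ as in \eqref{eq:GO}. By \eqref{eq:skew}, $\ip{[X,T']}{X}=0$ for all $T'\in\n$. So the test vectors $Y'\in\vg$ and $X'\in\dalg$ give
\[
 \ip{AY'}{Y}+\ip{[Y,Y']}{X}=0,\qquad \ip{AX'}{X}+\ip{[Y,X']}{X}=0 .
\]
By skew-adjointness these are the equations
\begin{equation}\label{eq:A}
 AY=j_XY,\qquad AX=-[Y,X],
\end{equation}
familiar from \cite{CWZ,NW}. The next lemma eliminates $A$ from them.

\begin{lemma}\label{l:beta}
For every $Y\in\vg$, the operator $\phi(Y)$ is skew-adjoint for the symmetric bilinear form
\[
 \beta_Y(X,X')=\ip{j_XY}{j_{X'}Y}\qquad(X,X'\in\dalg).
\]
\end{lemma}

\begin{proof}
Suppose that $X+Y$ is non-null, take $A$ as in \eqref{eq:A}, and put $Z=j_XY=AY$. Since $A$ is a skew-adjoint derivation and $[AY,Z]=0$,
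\begin{align*}
 \beta_Y([Y,X],X)&=\ip{[Y,Z]}{[Y,X]}=-\ip{[Y,Z]}{AX}\\
 &=\ip{[Y,AZ]}{X}=\ip{Z}{AZ}=0 .
\end{align*}
Non-null vectors are dense in $\n$, so $\beta_Y([Y,X],X)=0$ for all $X$ and $Y$. Polarize in $X$.
\end{proof}

In index three, one of $\vg$ and $\dalg$ has index at most one. We take these two possibilities in turn. Neither argument uses the index of $\n$.

\subsection{$\ind\vg\le1$}

\begin{proposition}\label{p:v}
If $\ind\vg\le1$, then $\n$ is at most two-step nilpotent.
\end{proposition}

\begin{proof}
Let $Y\in\vg$ be timelike if $\ind\vg=1$, and arbitrary if $\ind\vg=0$. Then $Y^\perp\cap\vg$ is positive definite, and it contains every $j_XY$. So $\beta_Y$ is positive semidefinite, with kernel $K=\{X\in\dalg: j_XY=0\}$. By Lemma~\ref{l:beta}, $\phi(Y)$ preserves $K$ and induces a skew-adjoint operator on the Euclidean space $\dalg/K$. That operator is nilpotent, hence zero. Thus $j_{[Y,X]}Y=0$ for all $X\in\dalg$, and \eqref{eq:skew} gives
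\[
 \ip{[Y,[Y,Y']]}{X}=-\ip{[Y,Y']}{[Y,X]}=-\ip{j_{[Y,X]}Y}{Y'}=0\qquad(Y'\in\vg).
\]
So $[Y,[Y,Y']]=0$ for $Y$ in a nonempty open subset of $\vg$, and therefore for all $Y\in\vg$.

The trilinear map $[Y_1,[Y_2,Y_3]]$ on $\vg$ is then alternating. The three terms of the Jacobi identity are equal, so the map is zero. Since $\vg$ generates $\n$, we get $[\vg,\vg]\subset\z$, and $\n/\z$ is abelian.
\end{proof}

\subsection{$\ind\dalg\le1$}

Here we use only \eqref{eq:skew} and the fact that a skew-adjoint operator has even rank.

\begin{proposition}\label{p:d}
Suppose that $\ind\dalg\le1$ and that $\n$ has step $c\ge3$. Then $c=4$, $C^4$ is a null line, $\ind\dalg=1$, and $[\dalg,\dalg]=0$.
\end{proposition}

\begin{proof}
We have $C^i=\phi(\n)^{i-2}\dalg$ for $i\ge2$. Moving these operators across the inner product by \eqref{eq:skew}, and using $C^{c+1}=0$, we find
\begin{equation}\label{eq:orth}
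 C^i\perp C^l\qquad\text{whenever } i,l\ge2 \text{ and } i+l\ge c+3 .
\end{equation}
A totally isotropic subspace of $\dalg$ has dimension at most $\ind\dalg\le1$. If $c\ge5$, then $C^{c-1}$ is totally isotropic by \eqref{eq:orth}, and its dimension is at least two because $C^{c-1}\supsetneq C^c\ne0$. If $c=3$, then $C^3$ is totally isotropic, and its dimension is at least two because it contains the image of a nonzero skew-adjoint operator $\phi(T)$. Hence $c=4$.

Now $C^4\ne0$ is totally isotropic, so it is a line and $\ind\dalg=1$. For $X\in\dalg$ the image of $\phi(X)$ lies in $[C^2,C^2]\subset C^4$. Its rank is even, so $\phi(X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nondeg}]
Suppose that the step is at least three. Proposition~\ref{p:v} gives $\ind\vg\ge2$. Since $\ind\dalg+\ind\vg=3$, Proposition~\ref{p:d} applies and gives all the assertions.
\end{proof}

\begin{remark}\label{r:low}
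The same two propositions show that step three or more is impossible when $\dalg$ is nondegenerate and $\ind\n\le2$. This recovers \cite[Theorem~2.2]{Gor}, \cite[Theorem~2]{NW} and \cite[Theorem~1]{CNWZ}.
\end{remark}

\section{The structure of the $4$-step case}\label{s:four}

Nothing in this section is needed for the two main theorems. We include it because Lemma~\ref{l:beta} also gives quick proofs of \cite[Theorems~2 and~3]{CZZ}.

Assume that $\n$ is four-step of index three, with $\dalg$ nondegenerate, and write $C^4=\br b$. By Lemma~\ref{l:inv}(b) with $I=\dalg$, the subspace $[\vg,\vg]$ is normalized by $\vg$, so it is an ideal. The quotient by it has commuting generators. Hence $\dalg=[\vg,\vg]$, which means that $X\mapsto j_X$ is injective. Also, since $b$ is central, Lemma~\ref{l:beta} gives
\begin{equation}\label{eq:b}
 \beta_Y([Y,X],b)=0\qquad(X\in\dalg,\ Y\in\vg).
\end{equation}

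\begin{theorem}\label{th:plane}
The subspace $L=j_b\vg$ is an invariant, maximal totally isotropic two-plane in $\vg$. If $Q=\ker j_b=L^\perp\cap\vg$, then $Q/L$ is positive definite.
\end{theorem}

\begin{proof}
The subspace $Q=\{Y\in\vg:[Y,\vg]\perp C^4\}$ is invariant, and so is $L=Q^\perp\cap\vg$. Since $j_b\ne0$ has even rank, $\dim L\ge2$.

Let $Y\in\vg$ with $\phi(Y)\ne0$; such vectors are dense in $\vg$. Then $\phi(Y)^2\ne0$, for otherwise the image of $\phi(Y)$ would be totally isotropic of dimension at least two. As $\phi(Y)^2\dalg\subset\br b$, we can write $b=[Y,X]$ with $X\in\dalg$. Now \eqref{eq:b} says that $j_bY$ is null. By continuity $L$ is totally isotropic. The remaining claims follow from $\ind\vg=2$.
\end{proof}

\begin{theorem}\label{th:eight}
Under the same assumptions, $\dim\n\ge8$.
\end{theorem}

\begin{proof}
We have $\dim\dalg\ge3$ and $\dim\vg\ge4$. Suppose that both are equalities, so that $Q=L$. We begin as in \cite[Lemma~4]{CZZ}. Take a basis $a,u,b$ of $\dalg$ whose only nonzero products are $\ip ab=\ip uu=1$. Then $C^3=\Span(u,b)$ by \eqref{eq:orth}, and by \eqref{eq:skew} there is a nonzero $p\in\vg$ with
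\[
 [Y,a]=\ip pY u,\qquad [Y,u]=-\ip pY b\qquad(Y\in\vg).
\]
The $a$- and $u$-components of the bracket on $\vg$ are the two-forms $\ip{j_b\,\cdot}{\cdot}$ and $\ip{j_u\,\cdot}{\cdot}$. The Jacobi identity says that each has zero wedge product with $\ip p\cdot$. Thus, for some $q,w\in\vg$,
\[
 j_bY=\ip pY q-\ip qY p,\qquad j_uY=\ip pY w-\ip wY p,
\]
and $L=\Span(p,q)$. Since $p\perp L$, equation \eqref{eq:b} with $X=a$ becomes $\ip pY^2\ip w{j_bY}=0$ for all $Y\in\vg$. Hence $w\in Q=L$. Then $j_u$ is a multiple of $j_b$, contrary to the injectivity of $j$.
\end{proof}

The bound is attained by the example of signature $(5,3)$ in \cite[Section~3]{CZZ}.

\section{Degenerate derived algebras: a minimal invariant subspace}\label{s:deg}

In this section the signature of $\n$ is arbitrary, and the radical $E=\dalg\cap\vg$ of $\dalg$ is nonzero. We use the following classical fact \cite[Chapter~I, \S6.5]{Bou}.

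\begin{Chev}
For any Lie algebra over a field of characteristic zero, the tensor product of two finite-dimensional completely reducible modules is completely reducible.
\end{Chev}

The subspace $F$ below is chosen so that $[F,\n]$ meets $E$ trivially. A condition of this kind is used for $\dim E\le2$ in \cite[Sections~4.3 and~4.4]{CZZ}. Complete reducibility of the whole isotropy representation appears as a hypothesis in \cite[Theorem~8]{CWZ}. We need it only for $F\otimes F^*$, where it is automatic.

\begin{proposition}\label{p:F}
Let $m\ge2$ be the largest integer with $E\cap C^m\ne0$, and let $F$ be any minimal subspace of $E\cap C^m$. Then $[F,\n]\subset\z$ and $[F,F^\perp]=0$.
\end{proposition}

\begin{proof}
Put $I=C^{m+1}$ and $J=F+I$. Both are invariant ideals, since $[\n,F]\subset I$. The choice of $m$ gives $I\cap\vg=I\cap E=0$. As $F\subset\vg$, it follows that $J=F\oplus I$ and $J\cap\vg=F$. Taking orthogonal complements, we obtain
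\begin{equation}\label{eq:sums}
 I^\perp+\dalg=\n,\qquad J^\perp+\dalg=F^\perp .
\end{equation}
In particular, $I^\perp$ generates $\n$. Applying Lemma~\ref{l:inv}(b) to the ideals $I$ and $J$ now shows that
\begin{enumerate}[label=(\roman*)]
\item every minimal subspace of $I$ commutes with $I^\perp$, and so is central;
\item $[F,J^\perp]=0$.
\end{enumerate}

By (ii), the bracket induces a homomorphism of $\h$-modules
\[
 F\otimes(I^\perp/J^\perp)\longrightarrow I
\]
with image $[F,I^\perp]$. The inner product identifies $I^\perp/J^\perp$ with $(J/I)^*\cong F^*$. Both $F$ and $F^*$ are irreducible, so $F\otimes F^*$ is completely reducible by Chevalley's theorem. Hence $[F,I^\perp]$ is a sum of minimal subspaces of $I$, and it is central by (i).

Thus, modulo $\z$, the subspace $F$ commutes with a generating set of $\n$. This proves $[F,\n]\subset\z$, and the Jacobi identity then gives $[F,\dalg]=0$. Together with (ii) and \eqref{eq:sums}, this gives $[F,F^\perp]=0$.
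\end{proof}

Following \cite{NW,CNWZ,CZZ}, we call $\n$ a \emph{$2r$-dimensional double extension} of a metric Lie algebra $\m_0$ if it has a totally isotropic subspace $F$ of dimension $r$ such that $\dalg\subset F^\perp$, $[F,F^\perp]=0$ and $F^\perp/F\cong\m_0$. In other words, $\n$ arises from $\m_0$ by a central extension by $F$, followed by an extension by the abelian algebra $\n/F^\perp$, which the metric pairs with $F$.

\begin{theorem}\label{th:deg}
Let $(N,ds^2)$ be a connected $G$-GO nilmanifold of any signature $(n_+,n_-)$, with $G=N\rtimes H$, and suppose that $\dalg$ is degenerate. Then there is an invariant subspace $F\subset\dalg\cap\dalg^\perp$ of dimension $r\ge1$ with $[F,F^\perp]=0$. The quotient $\m_0=F^\perp/F$ is the metric Lie algebra of a GO nilmanifold of signature $(n_+-r,n_--r)$, and $\n$ is a $2r$-dimensional double extension of $\m_0$.
\end{theorem}

\begin{proof}
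Take $F$ from Proposition~\ref{p:F}. Since $F\subset\dalg\cap\vg$, we have $F\subset\dalg\subset F^\perp$. So $F$ is totally isotropic, and $F^\perp$ is an ideal containing $F$ in its centre. Thus $\m_0$ is a nilpotent Lie algebra with a nondegenerate inner product of the stated signature, and $\n$ is a double extension of it.

The GO property passes to $\m_0$ as in \cite[Theorem~3]{NW}. Every $A\in\h$ preserves $F$ and $F^\perp$, and so induces a skew-adjoint derivation of $\m_0$. For $T,T'\in F^\perp$, equation \eqref{eq:GO} descends to the same equation in $\m_0$. Let $N_0$ be the simply connected group with Lie algebra $\m_0$, and let $H_0$ be the identity component of its group of isometric automorphisms. By the Geodesic Lemma, $N_0$ is $(N_0\rtimes H_0)$-GO.
\end{proof}

For $n_-=3$ this is \cite[Theorem~7]{CZZ}. The cases $n_-=1$ and $n_-=2$ are \cite[Theorem~3]{NW} and \cite[Theorem~2]{CNWZ}. Induction on the dimension, together with Remark~\ref{r:low}, gives the following.

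\begin{corollary}
Every GO algebra is obtained by finitely many double extensions from a GO algebra whose derived algebra is nondegenerate, possibly zero. If the given algebra has index three and degenerate derived algebra, then the algebra one starts from has index at most two and is at most two-step nilpotent.
\end{corollary}

\begin{remark}
The conclusion $[F,\n]\subset\z$ of Proposition~\ref{p:F} cannot be improved to $F\subset\z$. In \cite[Section~5]{CZZ} the free four-step nilpotent algebra on two generators is given a GO metric, with $\h=\mathfrak{sl}_2(\br)$. There $m=3$, the subspace $F=E$ is the standard two-dimensional module, and $[F,\n]=C^4$ is the three-dimensional summand of $F\otimes F^*$.
\end{remark}

\end{document}
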